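\documentclass[number, sort&compress]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\fam}{\mathcal S}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Bernoulli factories at the cost of unbiased estimation, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The output of a Bernoulli factory for $f$ is an unbiased estimator with variance $f(1-f)$, and this gives a Cram\'er--Rao bound on its cost. A converse is proved. If some statistic of $n$ inputs, of any sign and size, has mean $f$ and variance at most $f(1-f)$ under all input laws, then $f$ can be simulated exactly with at most $Cn$ inputs on average. The constant does not depend on $f$, on the number of sources, or on the spaces where the inputs take values. For arbitrary functions, the optimal cost is bounded from both sides in terms of variances. For functions bounded away from $0$ and $1$, the attainable polynomial tails are characterized up to dimension-free constants. Optimal linear factories on arbitrary convex domains follow. The method also yields a perfect matching whose marginals equal the unknown parameters of $n^2$ coins, using $O(n^2\log^2 n)$ inputs on average on the whole Birkhoff polytope, where $n^2/4$ are necessary.
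\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Consider $J$ mutually independent \emph{sources}. The $i$-th source emits independent \emph{inputs}, with values in some measurable space and with a common unknown law $P_i$. All that is known about $P=(P_1,\ldots,P_J)$ is that it belongs to a family $\fam$. A source with values in $\{0,1\}$ is a \emph{coin}, and its law is identified with its parameter $p_i$.

Given $f:\fam\to[0,1]$, a \emph{Bernoulli factory} for $f$ is an algorithm that, for every $P\in\fam$, stops almost surely and outputs $Y\in\{0,1\}$ with $\Pr[Y=1]=f(P)$. Auxiliary randomness is free, and all rules are measurable. Fix positive integers $t_1,\ldots,t_J$. A \emph{batch} consists of $t_i$ inputs from source $i$ for each $i$, and $N$ denotes the number of batches read. For a single source with $t_1=1$, $N$ is the number of inputs.

Keane and O'Brien \cite{KO} determine which functions of one coin admit a factory, and Paes Leme and Schneider \cite{PLS} do so for several coins. For one coin, Nacu and Peres \cite{NP} relate exponential tails of $N$ to analyticity of $f$, and Holtz, Nazarov and Peres \cite{HNP} relate polynomial tails to H\"older smoothness. Huber \cite{Hub16,Hub17} finds the order of the optimal cost for $f(p)=cp$, and extends his algorithm to positive linear combinations of several parameters.

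Mendo \cite{Mendo} treats a class of power series with non-negative coefficients. To prove asymptotic optimality he shows that every one-coin factory with exponential tails satisfies
\begin{equation}
\label{eq:CR}
\E[N]\ge \frac{f'(p)^2\,p(1-p)}{f(p)(1-f(p))}.
\end{equation}
He asks for algorithms that cover more functions, and in particular for a relaxation of the sign condition. The only property of $Y$ used in \eqref{eq:CR} is that it is unbiased with variance $f(1-f)$. This raises the question of how much harder it is to produce a coin than an estimate with the variance of a coin. The difference could conceivably be large. Jacob and Thiery \cite{JT} show that, without further information, signed unbiased estimates cannot even be turned into non-negative ones.

Section \ref{sec:algo} shows that, for estimators of fixed sample size, the difference is at most a constant factor. The constant does not depend on the number of sources or on their alphabets, and $f$ need not stay away from $0$ or $1$. Section \ref{sec:opt} extends this to series of estimators and proves that every factory with polynomial tails gives rise to such a series. Thus information inequalities like \eqref{eq:CR}, once they are extended to mixtures, give sufficient as well as necessary conditions for efficient simulation. No dimension-free converse of this kind seems to have been known.

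Section \ref{sec:match} applies the method to the perfect matching problem of Niazadeh, Paes Leme and Schneider \cite{NPS}. The best previous bound, by Paes Leme and Niazadeh \cite{PLN}, is $O(n^8p_{\min}^{-2}\log(n/p_{\min}))$ inputs, where $p_{\min}\le1/n$ is the smallest parameter. It is reduced to $O(n^2\log^2n)$, with no dependence on $p_{\min}$. Conclusions are drawn in Section \ref{sec:concl}, and the proofs are collected in Section \ref{sec:proofs}.

As for notation, expectations and the norms $\|\cdot\|_q$ of $L^q$ are taken under $P$. The letter $C$ denotes a constant that may change from line to line, and is absolute unless otherwise stated. The falling factorial is written $(n)_a$, and $H_n=\sum_{k\le n}1/k$. To \emph{clip} a number to an interval is to replace it by the nearest point of that interval.

\section{Simulation algorithms. Average number of inputs}
\label{sec:algo}

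A \emph{statistic of order $n$} is a real measurable function of the first $n$ batches. It is \emph{symmetric} if it is invariant under permutations of the inputs within each source. Averaging over these permutations makes any statistic symmetric, preserves its mean, and does not increase its second moment.

To \emph{pin} an input is to replace it by a fixed value. Let $u^z$ be the statistic obtained from $u$ by a pinning $z$ of $|z|\ge0$ inputs. Fix $A\ge2$ and define, for each $P$,
\[
\|u\|_*=\sup_z A^{-|z|}\|u^z\|_2 .
\]
The family $\fam$ is called \emph{$A$-regular} if every symmetric statistic satisfies
\[
\sup_{P\in\fam}\|u\|_*\le\sup_{P\in\fam}\|u\|_2 .
\]

\begin{proposition}
\label{prop:regular}
For any sources, the family of all laws is $2$-regular. If the sources are finite and every value has probability at least $A^{-2}$ under every $P\in\fam$, then $\fam$ is $A$-regular.
\end{proposition}

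For coins this covers $[0,1]^J$, its interior (by continuity), and every subset of $[\gamma,1-\gamma]^J$ with $\gamma>0$. In each case $A$ is independent of $J$. The main result is the following.

\begin{theorem}
\label{teo:main}
\begin{enumerate}
\item[(a)] Let $\fam$ be $A$-regular, and let $h$ be a statistic of order $n$ such that
\begin{equation}
\label{eq:var}
\E[h]=f(P),\qquad \Var[h]\le f(P)(1-f(P))\qquad\text{for all }P\in\fam .
\end{equation}
Then $f$ has a Bernoulli factory with $\E[N]\le CA^2n$ for all $P\in\fam$.
\item[(b)] Let $\fam$ be arbitrary and $b\ge1$. Suppose that for each of the functions $g=f$ and $g=1-f$ there is a statistic $h$ of order $n$ with $\E[h]=g$, $\E[h^2]\le bg$ and $\|h\|_*\le b$ on $\fam$. Then $f$ has a Bernoulli factory with $\E[N]\le CA^2bn$ for all $P\in\fam$.
\end{enumerate}
\end{theorem}

The factory has two stages. The first makes the estimator bounded, and the second removes its sign.

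Let $\lambda$ be the smallest power of $2$ that is at least $16(1+A)$. For a statistic $u$ of order $n$, let $Ru$ be the average of $u$ over all ways of choosing, in order and without replacement, $nt_i$ out of $\lambda nt_i$ inputs from each source $i$. This is a symmetric statistic of order $\lambda n$ with the same mean as $u$.

\begin{algorithm}
\label{algo:clip}
The data are a statistic $h$ of order $n$ and numbers $b>0$ and $0<\delta\le1/(2\lambda)$. Put $r_0=h$. For $k\ge0$, let $d_k$ be $Rr_k$ clipped to $[-b\delta^{k-1}/4,\,b\delta^{k-1}/4]$, and put $r_{k+1}=Rr_k-d_k$.
\begin{enumerate}
\item Generate $L$ with $\Pr[L=k]=(1-\delta)\delta^k$, $k\ge0$.
\item Read $\lambda^{L+1}n$ batches and output $W=d_L/((1-\delta)\delta^L)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}
\label{prop:clip}
Algorithm \ref{algo:clip} reads at most $2\lambda n$ batches on average, and $|W|\le b/\delta$. For every $P$ such that $\|h\|_*\le b$, it gives $\E[W]=\E[h]$ and $\E[W^2]\le2\E[h^2]$.
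\end{proposition}

The reason is that $R$ converts control of second moments into control of fourth moments, so that little is left after each clipping. The required inequality, Lemma \ref{lem:hyper} below, is a version for subsample averages of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. Repeated clipping of a residual is the device used by Lyubarskii and Vershynin \cite{LV} to compute Kashin representations. A single truncation followed by a correction appears in \cite{PLN}. Selecting a term of a series at random is the debiasing method of \cite{McL,RG}.

The second stage needs only independent copies of a variable $W$ such that
\begin{equation}
\label{eq:W}
|W|\le1,\qquad \Var[W]\le\kappa\E[W],
\end{equation}
where $\kappa\ge1$ is known. An \emph{increment} is the average of $\lceil\kappa\rceil$ new copies of $W$. Two subroutines are used.
\begin{itemize}
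\item A \emph{trial} generates $U$ uniform on $(0,1)$ and adds increments until their sum is at most $U$ (failure) or exceeds $U+2$ (success).
\item A \emph{run} starts with $S=0$. At each step it adds an increment to $S$ and performs an independent trial. It ends as soon as a trial succeeds or $|S|>4$.
\end{itemize}
The following result is also needed \cite[theorem 2 and proposition 21]{NP}: a real analytic function from a closed subinterval of $(0,1)$ into $(0,1)$ has a factory whose number of inputs has an exponential tail, uniformly on that interval. It is applied to two fixed functions.

\begin{algorithm}
\label{algo:sign}
The input is a sequence of independent copies of $W$.
\begin{enumerate}
\item Perform a trial. If it fails, output $0$ and finish.
\item Apply a factory for $x\mapsto5(x-1/2)$ on $[21/40,3/5]$. Each of its inputs is produced by performing a run and returning $1$ with probability $1/2+S/10$.
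\item Apply a factory for $x\mapsto1/(8x)$ on $[1/4,1/2]$. Each of its inputs is produced by performing a run and returning a fair bit if the last trial succeeded, or $0$ otherwise.
\item Output the product of the results of steps 2 and 3.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{teo:sign}
Under \eqref{eq:W}, the output of Algorithm \ref{algo:sign} is a Bernoulli variable with parameter $\E[W]/8$, and at most $C\kappa$ copies of $W$ are used on average.
\end{theorem}

No lower bound on $\E[W]$ is required. A trial has bounded average cost and succeeds with probability comparable to $\E[W]$. The correction in steps 2 and 3 takes about $1/\E[W]$ increments, but it is reached only after a success. The plan of using a random walk to get an approximate coin, and then correcting it, is found in \cite{Hub17} for linear functions.

\section{Optimality}
\label{sec:opt}

Most functions have no unbiased estimator of fixed order, so series of estimators must be considered. For $\beta>0$, let $V_\beta(f)$ be the least positive integer $T$ with the following property. For each of $g=f$ and $g=1-f$ there are statistics $\Delta_k$ of order $2^kT$ such that, on $\fam$,
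\begin{equation}
\label{eq:series}
g=\sum_{k=0}^\infty\E[\Delta_k],\qquad
\E[\Delta_k^2]\le w_k:=2^{-\beta k}\min\{2^{-\beta k},g\}.
\end{equation}
This condition involves only means and second moments. It will be compared with two measures of cost:
\begin{itemize}
\item $K(f)$ is the infimum of $\max\{1,\sup_P\E[N]\}$ over all factories for $f$.
\item $T_\alpha(f)$ is the least positive integer $T$ for which some factory satisfies $\Pr[N>n]\le(T/n)^\alpha$ for all $n\ge1$ and $P\in\fam$.
\end{itemize}
Any of these quantities may be infinite. By Markov's inequality, $T_1(f)\le2K(f)$.

\begin{theorem}
\label{teo:char}
Let $\fam$ be $A$-regular and let $f:\fam\to[0,1]$ be arbitrary. The following statements hold with constants that depend only on $A$, $\alpha$, $\beta$ and $\epsilon$.
\begin{enumerate}
\item[(a)] If $0<\beta<\alpha$, then $V_\beta(f)\le CT_\alpha(f)$.
\item[(b)] If $\beta>1$, then $K(f)\le CV_\beta(f)$.
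\item[(c)] If $0<\epsilon\le f\le1-\epsilon$, then for every $\alpha>0$
\[
C^{-1}V_\alpha(f)\le T_\alpha(f)\le CV_\alpha(f).
\]
The upper bound is attained by a factory in which $N$ is independent of the inputs.
\end{enumerate}
\end{theorem}

In particular, up to constants, the optimal average cost of every function lies between $V_{1-\eta}(f)$ and $V_{1+\eta}(f)$ for each $\eta\in(0,1)$. Part (c) also shows that adaptive stopping improves polynomial tails by at most a constant factor. For one coin and $f:[0,1]\to(0,1)$ of class $C^\rho$ with $\rho>3$, Koskela, Karvonen, \L{}atuszy\'nski and Span\`o \cite{KKLS} obtain a factory with $N$ independent of the inputs and any tail exponent below $(\rho-3)/2$. Part (c) and \cite[theorem 8]{HNP} give exponent $\rho/2$ for every non-integer $\rho>0$.

For finite sources, $V_\beta$ is determined by information inequalities of Barankin's type \cite{Bar}. If $\nu$ is a finitely supported signed measure on $\fam$, let $\nu_n$ be the corresponding mixture of the laws of $n$ batches. For a finitely supported probability measure $\pi$ on $\fam$, put $\chi_n(\nu,\pi)^2=\sum_x\nu_n(x)^2/\pi_n(x)$, with $0/0=0$.

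\begin{proposition}
\label{prop:dual}
Let the sources be finite. Then $V_\beta(f)\le T$ if and only if, for $g=f$ and $g=1-f$,
\begin{equation}
\label{eq:dual}
\Bigl|\int g\,\mathrm d\nu\Bigr|\le\sum_{k=0}^\infty\Bigl(\int w_k\,\mathrm d\pi^{(k)}\Bigr)^{1/2}\chi_{2^kT}(\nu,\pi^{(k)})
\end{equation}
for all $\nu$ and all $\pi^{(0)},\pi^{(1)},\ldots$ for which the factors $\chi$ are finite.
\end{proposition}

For one coin, the Fisher information behind \eqref{eq:CR} is obtained from $\chi_n$ by taking $\pi$ to be a point mass and $\nu$ a difference quotient of point masses.

For polynomials the criterion becomes explicit. Let a batch consist of one input from each of $J$ coins, and let $\fam=[0,1]^J$. In multi-index notation, put
\begin{equation}
\label{eq:Q}
Q_n(g)=\sum_{1\le|a|\le m}\frac{(\partial^ag(p))^2}{a!\,n^{|a|}}\prod_{i=1}^J\bigl(p_i(1-p_i)\bigr)^{a_i}.
\end{equation}
This is essentially Bhattacharyya's bound \cite{Bha}. The terms with $|a|=1$ are the Cram\'er--Rao terms.

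\begin{corollary}
\label{cor:poly}
Let $f:[0,1]^J\to[0,1]$ be a polynomial of total degree at most $m$. Let $B(f)$ be the least positive integer $n$ such that $Q_n(f)\le f(1-f)$ everywhere. Then $K(f)\le C\max\{B(f),m\}$. Conversely, $B(f)\le C(m,\alpha)\,T_\alpha(f)$ for $\alpha>m$.
\end{corollary}

The next example shows that in high dimension the higher derivatives are essential, and so is a random sample size.

\begin{proposition}
\label{prop:example}
Let $f(p)=\bigl(1+\prod_{i=1}^J4p_i(1-p_i)\bigr)/3$. The Cram\'er--Rao terms in \eqref{eq:Q} sum to at most $f(1-f)$ already for $n=2$. A factory that never reads more than $n$ batches requires $n\ge J$. For every $\alpha>1$, $T_\alpha(f)$ is of exact order $\sqrt J$.
\end{proposition}

For linear functions the optimal average cost can be found on any convex domain. Here individual inputs are counted, and the factory may choose the coins adaptively.

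\begin{corollary}
\label{cor:linear}
Let $\fam\subseteq(0,1)^J$ be open, convex and non-empty, and let $f(p)=a_0+\sum_ia_ip_i$ map $\fam$ into $(0,1)$. Put
\[
\|a\|_1=\sum_{i=1}^J|a_i|,\qquad
\Lambda=\sup_{p\in\fam}\frac{\bigl(\sum_i|a_i|\sqrt{p_i(1-p_i)}\bigr)^2}{f(p)(1-f(p))}.
\]
For every factory, the supremum over $\fam$ of the average number of inputs is at least $\max\{\|a\|_1,\Lambda\}$. If $\Lambda<\infty$, there is a factory for which it is at most $C(1+\|a\|_1+\Lambda)$.
\end{corollary}

When $a_0=0$, $a_i\ge0$ and $f\le1-\epsilon$, one has $\Lambda\le\|a\|_1/\epsilon$. This recovers the order of the bounds in \cite{Hub16,Hub17}.

\section{Extension to perfect matchings}
\label{sec:match}

Let $n\ge2$, and consider $n^2$ coins whose parameters form an unknown doubly stochastic matrix $p=(p_{ij})$. The problem posed in \cite{NPS} is to output a permutation matrix $M$ with $\E[M]=p$.

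A \emph{draw} from row $i$ tosses uniformly chosen coins of that row until one gives $1$, and returns its column. This is the Bernoulli race of \cite{DHKN}. It returns $j$ with probability $p_{ij}$ and uses $n$ inputs on average. Draws from columns are defined likewise. If the available coins have parameters $cq_{ij}$ with $q$ doubly stochastic, the same procedure gives draws from $q$ with $n/c$ tosses on average.

The first of the following two procedures is the random walk algorithm of Goel, Kapralov and Khanna \cite{GKK}. The second samples from a decomposition of a Markov chain into cycles (see \cite{Kal}), obtained here by eliminating the states in random order.

\begin{proposition}
\label{prop:moves}
\begin{enumerate}
\item[(a)] With at most $nH_n$ draws from $p$ on average, a permutation matrix $M_0$ can be generated such that $\E[M_0]\le H_np$ entrywise.
\item[(b)] Let $M$ be a given permutation matrix and $q$ an unknown doubly stochastic matrix. With at most $2H_n$ draws from $q$ on average, a permutation matrix $M'$ can be generated such that $\E[M']=M+(q-M)/(2n)$.
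\end{enumerate}
\end{proposition}

Iterating (b) with $q=p$ leaves a small bias towards the initial matching. The bias is cancelled by aiming at a slightly different matrix. Let $r$ be the least integer such that $\theta:=(1-1/(2n))^r\le1/(n^2H_n)$, and put
\begin{equation}
\label{eq:q}
q=\frac{p-\theta\E[M_0]}{1-\theta}.
\end{equation}
By (a), $q$ is doubly stochastic. Its entries are differences of unknown numbers and may be arbitrarily small, which is the situation that Theorem \ref{teo:sign} handles.

\begin{algorithm}
\label{algo:match}
\begin{enumerate}
\item Generate $M_0$ by Proposition \ref{prop:moves}(a).
\item Starting from $M_0$, apply Proposition \ref{prop:moves}(b) $r$ times with the matrix \eqref{eq:q}, and output the result.
\end{enumerate}
The draws from $q$ use coins with parameters $(1-\theta)q_{ij}/8$. These are produced by Algorithm \ref{algo:sign} with $\kappa=2$, applied to $W=X_{ij}-\xi\,\widetilde M_{ij}$. Here $X_{ij}$ is a new input from coin $(i,j)$, $\xi$ is an auxiliary Bernoulli variable with parameter $\theta$, and $\widetilde M$ is a new copy of $M_0$, generated only when $\xi=1$.
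\end{algorithm}

\begin{theorem}
\label{teo:match}
For every doubly stochastic $p$, Algorithm \ref{algo:match} outputs a permutation matrix with mean $p$ and uses at most $Cn^2\log^2n$ inputs on average. Any algorithm for this problem uses at least $n^2/4$ inputs on average at every $p$ with positive entries.
\end{theorem}

\section{Conclusions and future work}
\label{sec:concl}

On a regular family, an exact coin costs at most a constant times as many inputs as a fixed-sample unbiased estimator with the same variance. The design of a factory is thereby reduced to a second-moment calculation, in any dimension.

Only inputs have been counted. The constants are large, and a direct evaluation of $R$ may take exponential time, so efficient implementations would be of interest. Theorem \ref{teo:char} bounds $K(f)$ by variance conditions with exponents on either side of $1$, but does not determine it up to a constant for every $f$. With several sources it also measures cost in batches; adaptive allocation is covered only by Corollary \ref{cor:linear} and Theorem \ref{teo:match}. Finally, it is not known whether the factor $\log^2n$ in Theorem \ref{teo:match} can be removed.

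\section{Proofs}
\label{sec:proofs}

The following form of Wald's identity is used without mention. If each call to a subroutine has conditional expected cost at most $c$ given the past, the total expected cost is at most $c$ times the expected number of calls.

\subsection{Proof of Proposition \ref{prop:regular}}

Let the symmetric statistic $u$ depend on $n_i$ inputs from source $i$, of which $z$ pins $j_i$ to the values $z_{i,1},\ldots,z_{i,j_i}$. Define
\[
P_i'=\Bigl(1-\frac{j_i}{n_i}\Bigr)P_i+\frac1{n_i}\sum_{l=1}^{j_i}\delta_{z_{i,l}} .
\]
Generate each input under $P'$ by first choosing a component of this mixture. The probability that each of the $j_i$ point masses is chosen exactly once is $a_{n_i}/a_{n_i-j_i}$, where $a_m=m!/m^m$ and $a_0=1$. This is at least $e^{-j_i}$, because $a_m/a_{m-1}=(1-1/m)^{m-1}\ge1/e$. Given that this happens for all sources, $u$ has the law that $u^z$ has under $P$. Hence $\|u^z\|_2^2\le e^{|z|}\E_{P'}[u^2]$, and the first claim follows from $e<4$.

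For the second claim, the pinned values occur with probability at least $A^{-2|z|}$, so $\|u^z\|_2^2\le A^{2|z|}\|u\|_2^2$. \qed

\subsection{Proof of Proposition \ref{prop:clip}}

\begin{lemma}
\label{lem:hyper}
For every $P$ and every statistic $u$ with $\|u\|_*<\infty$,
\[
\|(Ru)^2\|_2\le\|u\|_*\|u\|_2,\qquad \|(Ru)^2\|_*\le\|u\|_*^2 .
\]
\end{lemma}

\begin{proof}
Pinning all inputs shows that $u$ is bounded. Write $u=\sum_Su_S$ for its Hoeffding decomposition. Thus $S$ ranges over sets of positions, and $u_S$ depends only on the inputs $X_S$ and has mean zero in each of them.

\emph{Step 1.} Put $Du=\sum_S2^{-|S|}u_S$. The following square function inequality goes back to Bourgain \cite{Bou}:
\begin{equation}
\label{eq:square}
\E[(Du)^2(Dv)^2]\le\sum_{S,S'}\E[u_S^2v_{S'}^2].
\end{equation}
It is proved by induction on the number of inputs. Write $Du=a+d/2$ and $Dv=b+e/2$, where $a$ and $b$ collect the sets that omit the last position. In the expansion of $(a+d/2)^2(b+e/2)^2$, the terms $ab^2d$ and $a^2be$ have mean zero. Moreover,
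\[
2abde\le a^2e^2+b^2d^2,\qquad 2ade^2\le a^2e^2+d^2e^2,\qquad 2bed^2\le b^2d^2+d^2e^2 .
\]
The left side of \eqref{eq:square} is therefore at most $\E[a^2b^2+a^2e^2+d^2b^2+d^2e^2]$. Fixing the last input and applying the induction hypothesis to these four terms gives \eqref{eq:square}.

\emph{Step 2.} Let $u$ depend on $n_i\ge0$ inputs from source $i$, and let $m_i\ge8(1+A)n_i$. Let $\sigma$ consist of independent uniform injections of the $n_i$ positions into $m_i$ positions. Write $u^\sigma$ for $u$ evaluated at the selected inputs, and put $\bar u=\E_\sigma[u^\sigma]$. It will be shown that
\begin{equation}
\label{eq:hyper}
\|\bar u\|_4^2\le\|u\|_*\|u\|_2 .
\end{equation}
The component $(u^\sigma)_S$ vanishes unless $S$ lies in the image of $\sigma$, which has probability at most $(8(1+A))^{-|S|}$. By the Cauchy--Schwarz inequality,
\[
4^{|S|}\bar u_S^2\le\vartheta^{|S|}\E_\sigma[(u^\sigma)_S^2],\qquad \vartheta=\frac1{2(1+A)} .
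\]
Apply \eqref{eq:square} with both functions equal to $\sum_S2^{|S|}\bar u_S$, and then Jensen's inequality in $\sigma$. This gives
\begin{equation}
\label{eq:fourth}
\E[\bar u^4]\le\sum_{S,S'}\vartheta^{|S|+|S'|}\E[u_S^2u_{S'}^2].
\end{equation}

For a set $F$ of positions, $\sum_{S'\supseteq F}u_{S'}$ is the alternating sum, over $F'\subseteq F$, of $u$ with the inputs in $F\setminus F'$ integrated out. When $X_F$ is fixed, the term indexed by $F'$ has $L^2$ norm at most $A^{|F'|}\|u\|_*$, and the components $u_{S'}$ with $S'\supseteq F$ remain orthogonal. Hence
\[
\sum_{S'\supseteq F}\E[u_{S'}^2\mid X_F]\le(1+A)^{2|F|}\|u\|_*^2 .
\]
Group the terms of \eqref{eq:fourth} according to $S$ and $F=S\cap S'$. Given $X_F$, the variables $u_S$ and $u_{S'}$ are independent, and $\vartheta^{|S'|}\le\vartheta^{|F|}$. Therefore
\[
\E[\bar u^4]\le\|u\|_*^2\sum_S\vartheta^{|S|}\bigl(1+\vartheta(1+A)^2\bigr)^{|S|}\E[u_S^2].
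\]
Since $\vartheta+\vartheta^2(1+A)^2=\vartheta+1/4<1$, this proves \eqref{eq:hyper}, and with it the first inequality of the lemma.

\emph{Step 3.} Let $z$ pin $j$ inputs of $Ru$. In each source where more than half of the inputs are pinned, pin the remaining ones too, at arbitrary values. It suffices to bound the $L^4$ norm uniformly in those values. The set $Z$ of pinned positions now has at most $2j$ elements.

Condition the random injection that defines $R$ on which positions it sends into $Z$, and where. Let $k$ be the number of such positions. The conditional average is of the type in step 2, applied to $u$ with $k$ inputs pinned, because $\lambda/2\ge8(1+A)$. By \eqref{eq:hyper} its $L^4$ norm is at most $A^k\|u\|_*$. Furthermore,
\[
\E[A^k]=\sum_{F\subseteq Z}(A-1)^{|F|}\Pr[F\text{ lies in the image}]
\le\Bigl(1+\frac{A-1}\lambda\Bigr)^{2j}\le\Bigl(\frac{17}{16}\Bigr)^{2j}.
\]
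Minkowski's inequality gives $\|(Ru)^z\|_4^2\le(17/16)^{4j}\|u\|_*^2\le A^j\|u\|_*^2$, which is the second inequality.
\end{proof}

To prove the proposition, rescale so that $b=1$. The bound on $|W|$ is immediate, and $\E[\lambda^{L+1}]=\lambda(1-\delta)/(1-\lambda\delta)\le2\lambda$. Since $(|x|-c)^+\le x^2/(4c)$ for $c>0$,
\[
|r_{k+1}|\le\delta^{1-k}(Rr_k)^2 .
\]
If $\|h\|_*\le1$, Lemma \ref{lem:hyper} and induction give
\[
\|r_k\|_*\le\delta^k,\qquad\|r_k\|_2\le\delta^k\|h\|_2 .
\]
In particular $\|d_k\|_2\le\|Rr_k\|_2\le\delta^k\|h\|_2$, and so
\[
\E[W^2]=\sum_{k\ge0}\frac{\E[d_k^2]}{(1-\delta)\delta^k}\le\frac{\E[h^2]}{(1-\delta)^2}\le2\E[h^2].
\]
Finally, $\E[d_k]=\E[r_k]-\E[r_{k+1}]$ and $\E[r_k]\to0$. Thus $\E[W]=\sum_k\E[d_k]=\E[h]$. \qed

\subsection{Proof of Theorem \ref{teo:sign}}

Put $\mu=\E[W]\ge0$. An increment $\omega$ satisfies $|\omega|\le1$, $\E[\omega]=\mu$, $\Var[\omega]\le\mu$ and $\E[\omega^2]\le2\mu$. If $\mu=0$, then $\omega=0$ and the first trial fails at once. Assume $\mu>0$, and let $S_n$ be the sum of $n$ increments. The analysis of a trial uses classical fluctuation arguments \cite[chapter XII]{Fel}.

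\paragraph{1. Success probability of a trial} From $e^x\le1+x+x^2$ for $|x|\le1$ it follows that $\E[e^{-\omega/2}]\le1$. Thus $e^{-S_n/2}$ is a supermartingale, and $I=\inf_{n\ge0}S_n$ satisfies
\begin{equation}
\label{eq:inf}
\Pr[I\le-x]\le e^{-x/2},\qquad x\ge0 .
\end{equation}
Write $\inf_{n\ge1}S_n=S_1+I'$, where $I'$ is distributed as $I$. Since $I=\min\{0,S_1+I'\}$ is integrable and $S_1+I'\le1$,
\[
\Pr[S_n>U\text{ for all }n\ge1]=\E[(S_1+I')^+]=\E[S_1+I']-\E[I]=\mu .
\]
Let $G$ be the probability of success. The event above implies success, because $S_n\to\infty$. By \eqref{eq:inf} and the strong Markov property, its conditional probability given success is at least $1-1/e$. Hence
\begin{equation}
\label{eq:G}
\mu\le G\le2\mu .
\end{equation}

\paragraph{2. Cost of a trial} Suppose that the trial has not ended after $n\ge1$ increments. Then $y=S_n-U$ lies in $(0,2]$, $S_n>y$, and $S_n-S_i<y$ for $1\le i\le n$. Integrate over $U$, change the variable to $y$, and reverse the order of the increments. The probability of not having ended is seen to be at most
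\[
\int_0^2\Pr[S_0<y,\ldots,S_{n-1}<y,\ S_n>y]\,\mathrm dy .
\]
For fixed $y$ these events are disjoint as $n$ varies. A trial therefore uses at most $3$ increments on average.

\paragraph{3. Runs} Let $\tau$ be the number of steps of a run, $S$ its final sum, and $\phi$ the probability that its last trial succeeds. Clearly $\E[\tau]\le1/G$ and $|S|\le5$. The number of successful trials in a run is $0$ or $1$. Wald's identities give
\[
\E[S]=\mu\E[\tau],\qquad \phi=G\E[\tau],\qquad \E[(S-\mu\tau)^2]=\Var[\omega]\E[\tau]\le1 .
\]
It follows that $\E|S|\le2$. Then $\Pr[|S|>4]\le1/2$, and so $\phi\ge1/2$. By \eqref{eq:G}, $\E[S]=\phi\mu/G\in[1/4,1]$.

The inputs to the factories in steps 2 and 3 have parameters $1/2+\E[S]/10$ and $\phi/2$, which lie in the stated intervals. The output of the algorithm thus has parameter
\[
G\cdot\frac{\E[S]}2\cdot\frac1{4\phi}=\frac\mu8 .
\]
Steps 2 and 3 are reached with probability $G$. They use at most $C$ runs on average, and a run uses at most $4/G$ increments on average. The expected total number of increments is therefore bounded by an absolute constant. \qed

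\subsection{Proof of Theorem \ref{teo:main}}

For (b), apply Algorithm \ref{algo:clip} with $\delta=1/(2\lambda)$ to the statistic for $g$, and divide its output by $2\lambda b$. By Proposition \ref{prop:clip}, the result has mean $g/(2\lambda b)$ and satisfies \eqref{eq:W} with $\kappa=1$. Theorem \ref{teo:sign} then gives a coin with parameter $g/(16\lambda b)$, at an average cost of at most $C\lambda n$ batches.

Choose $g=f$ or $g=1-f$ with equal probabilities, toss the corresponding coin, and repeat until a toss gives $1$. Output $1$ if the last choice was $f$, and $0$ otherwise. The output has parameter $f$, and the average number of repetitions is $32\lambda b$. Since $\lambda\le CA$, this proves (b).

For (a), make $h$ symmetric. By \eqref{eq:var}, $\E[h^2]\le f\le1$ and $\E[(1-h)^2]\le1-f\le1$. Regularity gives $\|h\|_*\le1$ and $\|1-h\|_*\le1$, so (b) applies with $b=1$. \qed

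\subsection{Proof of Theorem \ref{teo:char}}

Write $[u]=\sup_{P\in\fam}\|u\|_2$. For symmetric $u$, regularity gives $\|u\|_*\le[u]$.

\paragraph{1. Part (a)} Consider a factory with $\Pr[N>n]\le(T/n)^\alpha$, and put $n_k=\lambda^kT$. Integrating out the auxiliary randomness, define $s_k$ and $y_k$ as the symmetrizations of
\[
\Pr[N>n_k\mid\text{first $n_k$ batches}],\qquad
\Pr[n_{k-1}<N\le n_k,\ Y=1\mid\text{first $n_k$ batches}],
\]
for $k\ge0$ and $k\ge1$ respectively. These statistics do not depend on $P$ and take values in $[0,1]$. For $k\ge1$ both are at most $Rs_{k-1}$ pointwise.

By Lemma \ref{lem:hyper}, $\|s_k\|_4\le[s_{k-1}]$. Combining this with H\"older's inequality
\begin{equation}
\label{eq:holder}
\|u\|_2^3\le\|u\|_1\|u\|_4^2
\end{equation}
gives $[s_k]^3\le\lambda^{-\alpha k}[s_{k-1}]^2$. Since $[s_0]\le1$, induction yields $[s_k]\le\lambda^{-\alpha(k-2)}$. Consequently,
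\begin{equation}
\label{eq:yk}
[y_k]\le\sigma_k:=\lambda^{-\alpha(k-3)} .
\end{equation}

Next, $\|R^iy_k\|_1\le f$ and $[R^iy_k]\le\sigma_k$ for all $i\ge0$. Lemma \ref{lem:hyper} and \eqref{eq:holder} give
\[
\|R^{i+1}y_k\|_2^3\le f\sigma_k\|R^iy_k\|_2 .
\]
Starting from $\|y_k\|_2^2\le f$, it follows that
\begin{equation}
\label{eq:yk2}
\|R^iy_k\|_2^2\le f\sigma_k^{1-3^{-i}} .
\end{equation}

Fix $i$ with $\alpha(1-3^{-i})\ge\beta$, and write $\lambda=2^\ell$. Let $\Delta_0$ be the conditional probability of $\{N\le n_3,\ Y=1\}$ given the first $n_3$ batches. Put $\Delta_{\ell m}=R^iy_{m+3}$ for $m\ge1$, and let the other $\Delta_k$ be zero. By \eqref{eq:yk} and \eqref{eq:yk2}, these statistics satisfy \eqref{eq:series} for $g=f$, with $\lambda^{3+i}T$ in place of $T$. Replacing $Y$ by $1-Y$ treats $g=1-f$.

\paragraph{2. Part (b)} Take symmetric statistics as in \eqref{eq:series} with $T=V_\beta(f)$. Then $\|\Delta_k\|_*\le2^{-\beta k}$. Algorithm \ref{algo:clip} with $\delta=1/(2\lambda)$ produces variables $W_k$ such that
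\[
\E[W_k]=\E[\Delta_k],\qquad|W_k|\le2\lambda2^{-\beta k},\qquad\E[W_k^2]\le2\cdot2^{-\beta k}g,
\]
at an average cost of at most $2\lambda2^kT$ batches. Choose $k$ with probability $\pi_k$ proportional to $2^{-(1+\beta)k/2}$, and put $W=W_k/\pi_k$. Since $1<(1+\beta)/2<\beta$, this variable has mean $g$, satisfies $|W|\le C$ and $\E[W^2]\le Cg$, and costs at most $CT$ batches on average. After dividing by a constant, Theorem \ref{teo:sign} gives coins with parameters $f/C$ and $(1-f)/C$, with the same $C$. They are combined as in the proof of Theorem \ref{teo:main}.

\paragraph{3. Part (c)} For the lower bound, choose $m_0\ge3$ with $\lambda^{-2\alpha(m_0-3)}\le\epsilon$. Repeat the construction in part (a), with $n_{m_0}$ in place of $n_3$ and with $\Delta_{\ell m}=y_{m+m_0}$. By \eqref{eq:yk}, $\E[\Delta_{\ell m}^2]\le\epsilon\lambda^{-2\alpha m}$. Since $g\ge\epsilon$, this gives \eqref{eq:series} with $\beta=\alpha$.

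For the upper bound, take symmetric $\Delta_k$ for $g=f$ with $T=V_\alpha(f)$. Put $\delta=1/(2\lambda^{\alpha+1})$ and $\eta=\epsilon\delta/3$, and choose $k_0$ with $\sum_{k>k_0}2^{-\alpha k}\le\eta$. Let $h$ be the symmetrized average of $m$ independent copies of $\sum_{k\le k_0}\Delta_k$. For a sufficiently large constant $m$, its standard deviation is at most $\eta$, and so $\|h-f\|_2\le2\eta$ on $\fam$.

Let $h_0$ be $h$ clipped to $[\epsilon,1-\epsilon]$. Then $|h-h_0|\le|h-f|$, so $[h-h_0]\le2\eta$. Define
\[
u_{k_0}=h-h_0,\quad b_{k_0}=2\eta;\qquad u_k=\Delta_k,\quad b_k=2^{-\alpha k}\quad(k>k_0).
\]
Then $\|u_k\|_*\le b_k$, the sum $b=\sum_kb_k$ lies in $[2\eta,3\eta]$, and $f=\E[h_0]+\sum_k\E[u_k]$.

Choose $k$ with probability $b_k/b$, apply Algorithm \ref{algo:clip} to $u_k$ with bound $b_k$, and multiply its output by $b/b_k$. The result $W$ satisfies $|W|\le b/\delta\le\epsilon$. Thus $h_0+W$ lies in $[0,1]$ and has mean $f$. Output $1$ with probability $h_0+W$.

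All this can be computed from $N=m2^k\lambda^{L+1}T$ batches, a number that is independent of the inputs. Since $\Pr[2^k>x]\le Cx^{-\alpha}$ and $\E[\lambda^{\alpha L}]\le2$, it follows that $\Pr[N>n]\le C(T/n)^\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:dual}}

If \eqref{eq:series} holds, then \eqref{eq:dual} follows by applying the Cauchy--Schwarz inequality to each $\int\E[\Delta_k]\,\mathrm d\nu$.

For the converse, discard the input sequences that have probability zero under every $P\in\fam$. The set $\mathcal C_k$ of statistics of order $2^kT$ with $\E[u^2]\le w_k$ on $\fam$ is convex and compact. The functions $\sum_k\E[\Delta_k]$ with $\Delta_k\in\mathcal C_k$ form a convex set, which is compact under pointwise convergence because $|\E[\Delta_k]|\le2^{-\beta k}$. If $g$ is not in this set, the Hahn--Banach theorem gives a finitely supported $\nu$ with
\[
\int g\,\mathrm d\nu>\sum_ka_k,\qquad a_k=\max_{u\in\mathcal C_k}\int\E[u]\,\mathrm d\nu .
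\]
To contradict \eqref{eq:dual}, it suffices to find, for each $k$ and $a>a_k$, a measure $\pi$ such that $\chi=\chi_{2^kT}(\nu,\pi)$ is finite and $\chi\cdot(\int w_k\,\mathrm d\pi)^{1/2}\le a$. This is trivial if $\nu_{2^kT}=0$, so assume otherwise.

By compactness, there are a finite set $F\subseteq\fam$ and $\eta>0$ such that the maximum stays below $a$ when the constraints are relaxed to $\E_P[u^2]\le w_k(P)+\eta$ for $P\in F$. The point $u=0$ is strictly feasible, so Lagrange multipliers exist. They cannot all vanish. Writing them as $s\pi$, with $s>0$ and $\pi$ a probability measure on $F$, gives
\[
\int\E[u]\,\mathrm d\nu-s\int\E[u^2]\,\mathrm d\pi+s\int w_k\,\mathrm d\pi\le a\qquad\text{for all }u .
\]
Maximizing over $u$ yields $\chi^2/(4s)+s\int w_k\,\mathrm d\pi\le a$. The inequality of arithmetic and geometric means completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:poly}}

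Let $u$ be a symmetric statistic of order $n$ with mean $g(p)$. Expand $u$ in products of distinct inputs centred at $p$. Taking expectations at another point and comparing with Taylor's formula shows that a product with $a_i$ factors from coin $i$ has coefficient $\partial^ag(p)/\prod_i(n)_{a_i}$. By orthogonality,
\begin{equation}
\label{eq:bhat}
\Var[u]=\sum_{a\ne0,\ a_i\le n}(\partial^ag(p))^2\prod_i\frac{(p_i(1-p_i))^{a_i}}{a_i!\,(n)_{a_i}} .
\end{equation}
For $n=2\max\{B(f),m\}$, the polynomial $f$ has a symmetric unbiased estimator of order $n$. Since $(n)_a\ge(n/2)^a$ for $a\le m$, its variance is at most $Q_{n/2}(f)\le f(1-f)$. Theorem \ref{teo:main} gives the first claim.

For the converse, fix $\beta\in(m,\alpha)$ and let $T=V_\beta(f)\le CT_\alpha(f)$. At each $p$, $Q_T^{1/2}$ is a seminorm. By \eqref{eq:bhat},
\begin{equation}
\label{eq:Qk}
Q_T(\E[\Delta_k])\le2^{km}Q_{2^kT}(\E[\Delta_k])\le2^{km}\E[\Delta_k^2].
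\end{equation}
The right side is at most $2^{k(m-\beta)}g$. Thus the series in \eqref{eq:series} and its derivatives up to order $m$ converge locally uniformly on $(0,1)^J$, and
\[
Q_T(f)\le C\min\{f,1-f\}\le2Cf(1-f).
\]
This extends to the boundary by continuity. Since $Q_{sT}\le Q_T/s$ for $s\ge1$, the claim follows. \qed

\subsection{Proof of Proposition \ref{prop:example}}

Put $g_i=4p_i(1-p_i)$, and note that $f(1-f)\ge2/9$. The first claim follows from
\[
\sum_i(\partial_if)^2p_i(1-p_i)\le\frac49\sum_i(1-g_i)\prod_{l\ne i}g_l\le\frac49 .
\]

An unbiased estimator of order $n$ exists only if $n\ge2$. Let $s_i$ be the number of ones from coin $i$. The unique symmetric unbiased estimator is $h=(1+\prod_ih_i)/3$, where $h_i=4s_i(n-s_i)/(n(n-1))$. If a factory has $N\le n$, then $h\le1$. At $s_i=\lfloor n/2\rfloor$ this gives $(1+1/n)^J\le2$, and hence $n\ge J$.

By \eqref{eq:bhat},
\[
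\E[h_i^2]=g_i^2+\frac{4g_i(1-g_i)}n+\frac{2g_i^2}{n(n-1)}\le1+\frac2{n(n-1)} .
\]
If $n(n-1)\ge3J$, it follows that $\Var[h]\le2/9$. Hence $V_\alpha(f)\le C\sqrt J$.

Conversely, let $T=V_\alpha(f)$ with $\alpha>1$. Using \eqref{eq:Qk} with $m=2$ and $\E[\Delta_k^2]\le2^{-2\alpha k}$ gives $Q_T(f)\le C(\alpha)$. At the centre of the cube $\partial_i^2f=-8/3$ for every $i$, so $J/T^2\le C(\alpha)$. Theorem \ref{teo:char}(c) transfers both bounds to $T_\alpha(f)$. \qed

\subsection{Proof of Corollary \ref{cor:linear}}

\paragraph{1. Lower bound} Let $N_i$ be the number of inputs taken from coin $i$, which may be assumed to have finite mean. Run the factory at $p$ and at $p'$ with the same auxiliary randomness, generating corresponding inputs from common uniform variables. The outputs agree unless some input read in the first execution differs in the second. Hence
\begin{equation}
\label{eq:couple}
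|f(p)-f(p')|\le\sum_i|p_i-p_i'|\E_p[N_i].
\end{equation}
Varying one coordinate gives $\E_p[N_i]\ge|a_i|$.

Let $\mathrm{kl}$ be the relative entropy between Bernoulli laws. Wald's information inequality, in the form given in \cite[lemma 1]{KCG}, states that
\[
\mathrm{kl}(f(p),f(p'))\le\sum_i\E_p[N_i]\,\mathrm{kl}(p_i,p_i').
\]
Take $p_i'=p_i+s\,\mathrm{sgn}(a_i)\sqrt{p_i(1-p_i)}$ and let $s\to0$. This shows that $\sum_i\E_p[N_i]$ is at least the quotient in the definition of $\Lambda$.

\paragraph{2. Upper bound} Discard the coins with $a_i=0$; the constant case is trivial. Let $c$ minimize $f$ on the closure of $\fam$, and put $v_i(p)=\E[(X_i-c_i)^2]$, where $X_i$ is an input from coin $i$. For $p\in\fam$, the midpoint $\bar p=(p+c)/2$ lies in $\fam$ and satisfies $f(\bar p)\le f(p)$ and $v_i(p)\le4\bar p_i(1-\bar p_i)$. Thus, on $\fam$ and by continuity on its closure,
\[
\Bigl(\sum_i|a_i|\sqrt{v_i(p)}\Bigr)^2\le4\Lambda f(p).
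\]

Consider probability vectors $\pi$ with $\pi_i\ge|a_i|/(2\|a\|_1)$. For a given $p$, averaging the probability vectors proportional to $|a_i|$ and to $|a_i|\sqrt{v_i(p)}$ gives such a $\pi$ with
\begin{equation}
\label{eq:minimax}
\sum_i\frac{a_i^2v_i(p)}{\pi_i}-8\Lambda f(p)\le0 .
\end{equation}
(If all $v_i(p)$ vanish, any $\pi$ will do.) The left side is convex in $\pi$ and affine in $p$. By the minimax theorem, a single $\pi$ satisfies \eqref{eq:minimax} for all $p$.

Define a new source that chooses $i$ according to $\pi$ and emits $a_i(X_i-c_i)/\pi_i$. Its values are bounded by $2\|a\|_1$, its mean is $f(p)-f(c)$, and its second moment is at most $8\Lambda f(p)$. Let $h$ be $f(c)$ plus the average of $n=8\lceil1+\|a\|_1+\Lambda\rceil$ values from this source. Then $\E[h]=f$ and $\E[h^2]\le2f$. Pinning $j$ values changes $h$ by at most $j/2$, so $\|h\|_*\le2$ with $A=2$. A second source, constructed in the same way, serves for $1-f$. Theorem \ref{teo:main}(b) gives the result. \qed

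\subsection{Proof of Proposition \ref{prop:moves}}

Consider a Markov chain on $n$ states with doubly stochastic transition matrix $\Gamma$. The \emph{weight} $w(\gamma)$ of a path is the product of its transition probabilities. For a non-empty set $B$ of states, let $\tau_B$ be the first positive time at which the chain is in $B$. For every state $i$,
\begin{equation}
\label{eq:kac}
\sum_{b\in B}\E_b[\text{number of visits to $i$ at times }0,\ldots,\tau_B-1]\le1 .
\end{equation}
This is clear for $i\in B$. For $i\notin B$, reversing paths shows that the sum is the probability that the chain $\Gamma^{\top}$ started at $i$ ever reaches $B$. Summing over $i$ gives $\sum_{b\in B}\E_b[\tau_B]\le n$.

\paragraph{1. Part (a)} Start with the empty matching. When $m$ rows are unmatched, choose one of them uniformly and draw a column from it. While the column drawn is matched, move to its row and draw again. When an unmatched column appears, erase the loops from the walk and augment the matching along the remaining path.

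Complete the current matching arbitrarily to a permutation matrix $M$, and let $B$ be the set of unmatched rows. The rows drawn from are those visited before time $\tau_B$ by the chain $pM^{\top}$, started uniformly in $B$. By \eqref{eq:kac}, each row is drawn from at most $1/m$ times on average in this stage, and hence at most $H_n$ times overall. The pair $(i,j)$ can belong to the final matching only if some draw from row $i$ returned $j$. This has probability at most $H_np_{ij}$.

\paragraph{2. Part (b): decomposition into cycles} Put $\Gamma=qM^{\top}$. A step of $\Gamma$ takes one draw from a row of $q$, and a step of $\Gamma^{\top}$ takes one draw from a column. Label the states $1,\ldots,n$ in uniformly random order, and condition on this labelling for now.

A \emph{$k$-path} is a path with at least one step whose endpoints are at most $k$ and whose interior states exceed $k$. Its \emph{reduction} $\rho(\gamma)$ is defined recursively. A single step is its own reduction. Otherwise, let $v$ be the smallest interior state, $\alpha$ the part of $\gamma$ up to its first visit to $v$, and $\beta$ the part from its last visit to $v$. Concatenate $\rho(\alpha)$ and $\rho(\beta)$, and erase loops chronologically from the sequence of interior states. The result $\rho(\gamma)$ has the same endpoints as $\gamma$, and its interior states are distinct.

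Let $F(\gamma)$ be the matrix that counts the transitions of $\rho(\gamma)$, and put
\[
\Phi_k=\sum_{k\text{-paths }\gamma}w(\gamma)F(\gamma).
\]
Then $\Phi_n=\Gamma$ and $\Phi_0=0$.

Fix $k\ge1$. Let $\ell$ range over the $k$-paths from $k$ to $k$, and let $s$ be their total weight. Let $\alpha$ range over the $k$-paths from a smaller state to $k$, and $\beta$ over those from $k$ to a smaller state. Return times are finite for both $\Gamma$ and $\Gamma^{\top}$, so each of these two classes has total weight $1-s$. The remaining $k$-paths are exactly the $(k-1)$-paths that avoid $k$. Every other $(k-1)$-path has a unique expression $\alpha\ell_1\cdots\ell_j\beta$ with $j\ge0$, and has the same reduction as $\alpha\beta$. Summing over $j$ and $\ell_1,\ldots,\ell_j$ gives
\begin{equation}
\label{eq:cycles}
\Phi_k-\Phi_{k-1}=\sum_\ell w(\ell)F(\ell)+\sum_{\alpha,\beta}\frac{w(\alpha)w(\beta)}{1-s}\bigl(F(\alpha)+F(\beta)-F(\alpha\beta)\bigr),
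\end{equation}
where the second sum is absent if $s=1$.

The matrix $F(\ell)$ describes a simple cycle. The matrix in parentheses describes the loops erased from $\rho(\alpha)\rho(\beta)$, a path in which no interior state occurs more than twice. In both cases the matrix is non-negative, and its $i$-th row sum equals its $i$-th column sum and is at most $2$.

\paragraph{3. Part (b): sampling} Choose $k$ uniformly from $\{1,\ldots,n\}$, and put $B=\{1,\ldots,k\}$. Run $\Gamma$ from $k$ until time $\tau_B$. If the path ends at $k$, call it $\ell$ and put $Z=F(\ell)$. Otherwise call it $\beta$. In that case, run $\Gamma^{\top}$ from $k$ until time $\tau_B$, repeatedly, until a path ends at a state other than $k$. Let $\alpha$ be the reversal of that path, and put $Z=F(\alpha)+F(\beta)-F(\alpha\beta)$. Summing \eqref{eq:cycles} over $k$ gives $\E[Z]=\Gamma/n$.

Let $D$ be the diagonal matrix of row sums of $Z$, so that $\E[D]=I/n$. The known matrix $I+(Z-D)/2$ is doubly stochastic. By Birkhoff's theorem, auxiliary randomness yields a permutation matrix $\Pi$ with this conditional mean. Put $M'=\Pi M$. Since $\Gamma M=q$,
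\[
\E[M']=M+\frac{q-M}{2n}.
\]

Given the labelling and $k$, there is one forward path, and the expected number of backward paths is at most $1$. Given $k$ and the set $B$, the state labelled $k$ is uniform in $B$. By \eqref{eq:kac}, each direction therefore contributes at most $n/k$ draws on average. Averaging over $k$ gives at most $2H_n$ draws. \qed

\subsection{Proof of Theorem \ref{teo:match}}

Since $\theta H_n\le1/4$, Proposition \ref{prop:moves}(a) shows that the variable $W$ in Algorithm \ref{algo:match} satisfies
\[
|W|\le1,\qquad\E[W]=(1-\theta)q_{ij}\ge\tfrac34p_{ij},\qquad\E[W^2]\le\tfrac54p_{ij}.
\]
Thus \eqref{eq:W} holds with $\kappa=2$, including when $p_{ij}=0$. A copy of $W$ takes at most $1+\theta n^2H_n\le2$ inputs on average. By Theorem \ref{teo:sign}, a coin with parameter $(1-\theta)q_{ij}/8$ takes at most $C$ inputs on average, and so a draw from $q$ takes at most $Cn$.

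By Proposition \ref{prop:moves}(b) and \eqref{eq:q}, the output has mean $\theta\E[M_0]+(1-\theta)q=p$. Since $r\le1+2n\log(n^2H_n)$, the average number of inputs is at most
\[
n^2H_n+r\cdot2H_n\cdot Cn\le Cn^2\log^2n .
\]

For the lower bound, let $p$ have positive entries, and choose two rows and two columns. For small $s>0$, adding $s$ to two opposite entries of this submatrix and subtracting $s$ from the other two keeps $p$ doubly stochastic. Apply \eqref{eq:couple} to one of these four entries of the output, whose mean changes by $s$. It follows that the four coins together supply at least one input on average. Averaging over all $2\times2$ submatrices gives a total of at least $n^2/4$. \qed

\end{document}
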